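\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\ex}{\operatorname{ex}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the multicolor Tur\'an bound for pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ex_{C_5}(C_3,n)$ be the largest number of edge-disjoint $5$-cycles on $n$ vertices such that no triangle takes its edges from three different cycles. Balogh, Liebenau, Mattos and Morrison proved that $\ex_{C_5}(C_3,n)\le n^2/25+3n/25+o(n)$, using the triangle removal lemma and a stability analysis. We give a self-contained proof of about one page, which also removes the error term for every $n\ge 522$. The same two counting lemmas lead to an elementary proof of their theorem that extremal graphs are close to a blow-up of the $5$-cycle.
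\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's problem~\cite{Turan} asks how many edges fit on $n$ vertices if a given graph $H$ is forbidden. Imolay, Karl, Nagy and V\'ali~\cite{IKNV} replaced the edges in this question by copies of a second graph $F$. Place edge-disjoint copies of $F$ on $n$ vertices, give each copy its own color, and say that a subgraph of their union is \emph{multicolored} if no two of its edges have the same color. The largest number of copies that can be placed without creating a multicolored $H$ is denoted by $\ex_F(H,n)$. Taking $F=K_2$ gives back the Tur\'an number, and $F=H=C_3$ gives the $(6,3)$-problem of Ruzsa and Szemer\'edi~\cite{RSz}.

We are concerned with $F=C_5$ and $H=C_3$. Decomposing a blow-up of $C_5$ shows that $\ex_{C_5}(C_3,n)\ge\lfloor n/5\rfloor^2$. Kov\'acs and Nagy~\cite{KN} proved that this is asymptotically correct, by a double count which gives the upper bound $n^2/25+3n/10$. Balogh, Liebenau, Mattos and Morrison~\cite[Theorem~1.1]{BLMM} lowered the bound to $n^2/25+3n/25+\delta n$ for every $\delta>0$ and all $n\ge n_\delta$. They first determine the structure of the extremal graphs, using the triangle removal lemma~\cite{RSz}, the stability theorem of Erd\H{o}s, Gy\H{o}ri and Simonovits~\cite{EGS} and several rounds of cleaning. From this structure they obtain a bound on the number of triangles, which they insert into the double count.

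More recently, Li and Yang~\cite{LY} obtained asymptotic and stability results for longer odd cycles, and Fang and Yang~\cite{FY} determined $\ex_{C_5}(C_3,n)$ exactly for all sufficiently large $n$. For such $n$ the formula of Fang and Yang is sharper than the bounds considered here. Their upper bound again starts from stability, which they refine by parity arguments and local counting.

The purpose of this note is to show that the bound of~\cite{BLMM} needs no information about the global structure of the graph. We prove it in a slightly stronger form.

\begin{theorem}\label{thm:main}
For every $n\ge1$ we have $\ex_{C_5}(C_3,n)\le\max\{21n,\,(n^2+3n)/25\}$. In particular, if $n\ge522$, then
\[
\ex_{C_5}(C_3,n)\le\frac{n^2}{25}+\frac{3n}{25}.
\]
\end{theorem}

We have not optimized the number $522$, but some restriction on $n$ is needed, since $K_5$ decomposes into two $5$-cycles (an example noted in~\cite{KN}).

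The proof keeps the double count of Kov\'acs and Nagy. As in~\cite{BLMM}, the coefficient $3/25$ corresponds to allowing two chords in each colored $5$-cycle. The new step is Lemma~\ref{lem:chords}: if such a cycle has three or more chords, then many vertices have only one neighbor on it. These vertices create enough slack in the count to pay for the extra chords.

Although it is no longer needed for the upper bound, the structure theorem~\cite[Theorem~1.2]{BLMM} can be deduced from the same lemmas. Given a partition of the vertices into $A_1,\dots,A_5$, with indices read modulo $5$, call an edge \emph{unstructured} if it does not join two consecutive parts.

\begin{theorem}\label{thm:structure}
Let $n$ be sufficiently large, and let $G$ be an $n$-vertex union of $\ex_{C_5}(C_3,n)$ edge-disjoint $5$-cycles with no multicolored triangle. Then $V(G)$ has a partition into $A_1,\dots,A_5$ with at most $2n/5+O(n^{3/4})$ unstructured edges and with
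\[
n/5-11\le|A_i|\le n/5+8\qquad\text{for every } i.
\]
\end{theorem}

Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}. In Section~\ref{sec:structure} we find an approximate partition of an extremal graph, and in Section~\ref{sec:final} we adjust it to prove Theorem~\ref{thm:structure}. None of the proofs relies on a result from the papers cited above.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $G$ be an $n$-vertex union of $k$ edge-disjoint $5$-cycles with no multicolored triangle. We reserve the word \emph{pentagon} for these $k$ cycles, and sums over $C$ run over all pentagons. A vertex $v$ lies on exactly $d(v)/2$ pentagons.

A \emph{chord} of a pentagon $C$ is an edge of $G$ joining two non-consecutive vertices of $C$. Let $h(C)\le5$ be the number of chords of $C$, and let $p(C)$ be the number of vertices of $G$ with at most one neighbor on $C$. Every triangle consists of two consecutive edges of a unique pentagon together with a chord of that pentagon, and every chord of $C$ closes exactly one two-edge path of $C$. Hence the number of triangles in $G$ is
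\begin{equation}\label{eq:T}
T=\sum_C h(C).
\end{equation}

The first lemma is the count of Kov\'acs and Nagy~\cite[Section~3]{KN}, except that we retain the term $p(C)$.

\begin{lemma}\label{lem:count}
We have
\[
\frac{50k^2}{n}\le 2nk+\sum_C\big(3h(C)-p(C)\big).
\]
\end{lemma}

\begin{proof}
For a pentagon $C$ and any vertex $x$ of $G$, let $e_C(x)$ be the number of edges of $C$ with both ends in $N(x)$. Removing one end of each such edge from $N(x)\cap V(C)$ leaves no two consecutive vertices of $C$, and so leaves at most two vertices. Thus
\[
|N(x)\cap V(C)|\le2+e_C(x),
\]
and the inequality is strict for the vertices counted by $p(C)$. Summing over $x$ gives
\[
\sum_{v\in V(C)}d(v)\le2n-p(C)+\sum_xe_C(x).
\]
Now sum over $C$. The left-hand side becomes $\sum_vd(v)^2/2$, which is at least $50k^2/n$ by Cauchy--Schwarz, as $\sum_vd(v)=10k$. On the right, $\sum_Ce_C(x)$ is the number of triangles containing $x$, so $\sum_C\sum_xe_C(x)=3T$. The lemma follows from~\eqref{eq:T}.
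\end{proof}

The second lemma deals with the pentagons that have more than two chords.

\begin{lemma}\label{lem:chords}
If $h(C)\ge3$, then $p(C)\ge d(v)/2-13$ for some vertex $v$ of $C$.
\end{lemma}

\begin{proof}
Since $C$ has only five vertices, two of its chords share an end $v$. These two chords form a triangle with the edge of $C$ opposite to $v$, so they belong to the same pentagon $C'$. Hence $v$ is joined to every other vertex of $C$ by an edge of $C\cup C'$. The set $W=V(C)\cup V(C')$ has at most seven vertices, so it spans at most $21$ edges, ten of which lie in $C\cup C'$. Therefore at most $2+11=13$ pentagons have an edge inside $W$.

Let $D=vxaby$ be one of the at least $d(v)/2-13$ pentagons through $v$ with no edge inside $W$. Then $x,y\notin W$. Also $a\notin W$ or $b\notin W$, and by symmetry we may assume that $a\notin W$. Suppose that $x$ has a neighbor $u\ne v$ on $C$. The edge $xu$ is not in $C\cup C'$, because $x\notin W$, and it is not in $D$, because $u\notin\{v,a\}$. Since $uv$ is in $C\cup C'$ and $vx$ is in $D$, the triangle $uvx$ is multicolored, a contradiction.

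So $x$ is counted by $p(C)$. The edge $vx$ determines $D$, and hence different choices of $D$ give different vertices $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $k/n>\max\{21,(n+3)/25\}$ for some $G$, and choose such a $G$ with $n$ minimal. If some vertex lies on at most $21$ pentagons, delete it together with the edges of those pentagons. As $(k-21)/(n-1)>k/n$, this produces a smaller counterexample. Thus every vertex lies on at least $22$ pentagons.

It follows that every pentagon $C$ satisfies
\[
3h(C)-p(C)\le6.
\]
This is clear if $h(C)\le2$. Otherwise $p(C)\ge22-13=9$ by Lemma~\ref{lem:chords}, while $3h(C)\le15$. Now Lemma~\ref{lem:count} gives $50k^2/n\le(2n+6)k$, that is, $k/n\le(n+3)/25$, a contradiction.
\end{proof}

\section{The structure of extremal graphs}\label{sec:structure}

For the rest of the paper, $n$ is large, $k=\ex_{C_5}(C_3,n)$ and $q=\lfloor n/5\rfloor$. All implicit constants are absolute. We recall the construction in~\cite[Section~2.1]{BLMM}: on the vertex set $\{1,\dots,5\}\times\mathbb Z_q$, take the cycles
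\[
(1,i)\,(2,j)\,(3,i)\,(4,j)\,(5,i+j),\qquad i,j\in\mathbb Z_q.
\]
They are edge-disjoint, since each edge determines $i$ and $j$, and their union is triangle-free. Together with Theorem~\ref{thm:main}, this gives
\begin{equation}\label{eq:k}
k\ge q^2\qquad\text{and}\qquad k=n^2/25+O(n).
\end{equation}
In particular $50k/n\ge2(n-4)^2/n\ge2n-16$. As $h(C)\le5$, Lemma~\ref{lem:count} then yields
\begin{equation}\label{eq:p}
\sum_Cp(C)\le31k.
\end{equation}

We begin with two bounds on triangles. The first also appears in~\cite[Lemma~2.1]{BLMM}.

\begin{lemma}\label{lem:triangles}
Every vertex lies in at most $3n/2$ triangles, and $T\le2k+O(n^{3/2})$.
\end{lemma}

\begin{proof}
A triangle containing $v$ is determined by its monochromatic two-edge path. Each of the $d(v)/2$ pentagons through $v$ has three two-edge paths containing $v$, which proves the first bound.

By~\eqref{eq:p}, at most $31k/\sqrt n$ pentagons have $p(C)\ge\sqrt n$. By Lemma~\ref{lem:chords}, every other pentagon with $h(C)\ge3$ contains a vertex lying on at most $\sqrt n+13$ pentagons, so there are at most $n(\sqrt n+13)$ of these. Thus all but $O(n^{3/2})$ pentagons have at most two chords, and the second bound follows from~\eqref{eq:T}.
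\end{proof}

Next, as in~\cite[Lemma~4.4]{BLMM}, a partition with few unstructured edges must be balanced.

\begin{lemma}\label{lem:sizes}
Let $A_1,\dots,A_5$ be a partition of $V(G)$ with $m\le k$ unstructured edges, and let $s=\lceil2\sqrt{k-m}\,\rceil$. Then $3s-n\le|A_i|\le n-2s$ for every $i$.
\end{lemma}

\begin{proof}
A pentagon without unstructured edges uses an edge between $A_i$ and $A_{i+1}$ for every $i$, as otherwise it would be bipartite. Hence $|A_i||A_{i+1}|\ge k-m$, and so $|A_i|+|A_{i+1}|\ge s$. It remains to note that $n-|A_i|$ is a sum of two terms of the form $|A_j|+|A_{j+1}|$, and that $n+|A_i|$ is a sum of three.
\end{proof}

We now obtain a partition by sorting the vertices according to their neighbors on a single pentagon, a device familiar from the Andr\'asfai--Erd\H{o}s--S\'os theorem~\cite{AES}. This takes the place of the removal lemma and the stability theorem. A \emph{missing pair} of a partition is a pair of non-adjacent vertices in consecutive parts.

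\begin{lemma}\label{lem:partition}
There is a partition $B_1,\dots,B_5$ of $V(G)$ with $O(n)$ missing pairs and with $|B_i|=n/5+O(1)$ for every $i$.
\end{lemma}

\begin{proof}
Recall that $\sum_C\sum_xe_C(x)=3T\le15k$. By~\eqref{eq:p}, some pentagon $C=v_1v_2v_3v_4v_5$ therefore satisfies $p(C)+\sum_xe_C(x)\le46$. With at most $46$ exceptions, then, a vertex has at least two neighbors on $C$ and no two of them are consecutive. Its neighbors on $C$ are thus exactly $v_{i-1}$ and $v_{i+1}$ for some $i$, and we place it in $B_i$. We place the exceptional vertices arbitrarily.

An unstructured edge has both ends in $B_{i-1}\cup B_{i+1}$ for some $i$. Unless it meets an exceptional vertex, it forms a triangle with $v_i$. By Lemma~\ref{lem:triangles}, the number of unstructured edges is therefore $m\le46n+15n/2$. Lemma~\ref{lem:sizes} and~\eqref{eq:k} now give $|B_i|=n/5+O(1)$, so the number of missing pairs is
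\[
\sum_{i=1}^5|B_i||B_{i+1}|-(5k-m)=O(n).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:final}

We count most of the unstructured edges through the triangles they create, in the spirit of~\cite[Lemma~4.3]{BLMM}, and we relocate the few vertices for which this count fails.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take the partition $B_1,\dots,B_5$ from Lemma~\ref{lem:partition}, and let $X$ be the set of vertices lying in more than $n^{3/4}$ missing pairs. Then $|X|=O(n^{1/4})$.

Consider an unstructured edge disjoint from $X$, with both ends in $B_{i-1}\cup B_{i+1}$, say. Its ends have at least $|B_i|-2n^{3/4}$ common neighbors in $B_i$, and it is the only unstructured edge in each of the resulting triangles. By Lemma~\ref{lem:triangles} and~\eqref{eq:k}, the number of unstructured edges disjoint from $X$ is at most
\begin{equation}\label{eq:typical}
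\frac{T}{n/5-O(n^{3/4})}\le\frac{2n}{5}+O(n^{3/4}).
\end{equation}

Now let $x\in X$ and write $d_i(x)=|N(x)\cap B_i|$. A neighbor of $x$ in $B_i$ and a neighbor of $x$ in $B_{i+1}$ form either a missing pair or a triangle with $x$. By Lemmas~\ref{lem:triangles} and~\ref{lem:partition}, we have $d_i(x)d_{i+1}(x)\le Kn$ for every $i$, where $K$ is an absolute constant. So no two of the indices $i$ with $d_i(x)>\sqrt{Kn}$ are consecutive, and they all lie in $\{j-1,j+1\}$ for some $j=j(x)$.

Move every $x\in X$ to the part with index $j(x)$, and call the resulting partition $A_1,\dots,A_5$. Each $x\in X$ now meets at most $3\sqrt{Kn}+|X|$ unstructured edges, which makes $O(n^{3/4})$ such edges in total. Edges disjoint from $X$ are unaffected, so by~\eqref{eq:typical} the new partition has $m\le2n/5+O(n^{3/4})$ unstructured edges.

Finally, $k-m\ge q^2-2q-o(q)>(q-3/2)^2$ for large $n$, so $s\ge2q-2$ in Lemma~\ref{lem:sizes}. Since $q\ge(n-4)/5$, we conclude that
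\[
n/5-11\le6q-6-n\le|A_i|\le n-4q+4\le n/5+8.\qedhere
\]
\end{proof}

\end{document}
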